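\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathcal R}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\adj}{adj}

\title{Level $\ell$ modular varieties of general type\\ in genus $6$ and $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
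\maketitle

\begin{abstract}
Let $\R_{g,\ell}$ be the moduli space of genus $g$ curves with a line bundle of order $\ell$. We prove that $\R_{6,\ell}$ is of general type for every $\ell\ge5$, and that $\R_{7,4}$ is of general type. In genus $6$ we construct a divisor of slope $392/61$ from quadrics on twisted linear series. In genus $7$ we use the spinor bundles of the net of quadrics through a paracanonical curve.
\end{abstract}

\section{Introduction}

Mukai \cite{Muk} showed that the double plane attached to a net of quadrics in $\PP^5$ is a moduli space of rank $2$ bundles on the base surface of the net. A general paracanonical curve of genus $7$ lies on exactly one such net. We use these bundles, together with a twisted form of Brill--Noether theory, to study the moduli space $\R_{g,\ell}$ of pairs $[C,\eta]$, where $C$ is a smooth complex curve of genus $g$ and $\eta\in\Pic^0(C)$ has order $\ell$.

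The Prym moduli space $\R_{g,2}$ is of general type for $g\ge13$ (see \cite{FL}, \cite{Far} and the references there). Chiodo, Eisenbud, Farkas and Schreyer \cite{CEFS} proved the same for $\R_{g,3}$ when $g\ge12$, and the main theorem of Bruns \cite{Bru} is that $\R_{8,3}$ is of general type. Large levels are mentioned in the introduction of \cite{AV}, but we know of no explicit published case with $4\le g\le7$. We lower the genus by two.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}[label=\alph*)]
\item $\R_{6,\ell}$ is of general type for every $\ell\ge5$.
\item $\R_{7,4}$ is of general type.
\end{enumerate}
\end{theorem}

One would like the complete list of pairs $(g,\ell)$ of general type, and we fall short of this. In particular we do not decide the neighbouring cases $\R_{6,4}$ and $\R_{7,3}$.

The strategy is as follows. We construct divisors on powers of the universal Jacobian and restrict them to multiples of $\eta$. Two of the resulting classes carry the proof. In the notation of \cite{CEFS} they are these.

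\begin{theorem}\label{classes}\leavevmode
\begin{enumerate}[label=\alph*)]
\item For $\ell\ge5$, the class $392\lambda-61(\delta_0'+\delta_0'')$ is $\mathbb Q$-effective on the locus in $\overline\R_{6,\ell}$ of irreducible curves without twisted nodes.
\item The class $13\lambda-2(\delta_0'+\delta_0'')-\frac{11}2\delta_0^{(1)}-3\delta_0^{(2)}$ is $\mathbb Q$-effective on the locus in $\overline\R_{7,4}$ of curves with irreducible stable model.
\end{enumerate}
\end{theorem}

In genus $6$, the Koszul divisor of \cite{CEFS} has the same slope $13/2$ as the canonical class, and part a) supplies the margin needed for bigness. There is one further obstacle. Chiodo and Farkas \cite{CF} showed that pluricanonical forms extend to a resolution for $\ell\le4$ and $\ell=6$, and that new non-canonical singularities occur in all other levels. We prove an extension criterion valid in every level.

\paragraph{Outline of the paper}
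Section \ref{s:moduli} contains the boundary estimates and the extension criterion. Section \ref{s:BN} constructs the twisted Brill--Noether divisors. Sections \ref{s:six} and \ref{s:seven} treat the Koszul divisor in genus $6$ and the spinor bundles in genus $7$. Theorem \ref{main} is proved in section \ref{s:app}.

\section{Moduli spaces of level $\ell$ curves}\label{s:moduli}

Throughout, $g$ is $6$ or $7$. The space $\R_{g,\ell}$ is irreducible, and it is compactified by a smooth stack $\overline{\mathsf R}_{g,\ell}$, finite over $\Mbar_g$. Local coordinates on it are obtained by extracting roots of the parameters $t_e$ which smooth the nodes \cite{CEFS,CF}.

\subsection{Boundary divisors}

A \emph{cusp} is a boundary divisor over $\Delta_0$. Its \emph{monodromy} $c\in\frac1\ell\Z/\Z$, defined up to sign, is the value of $\eta$ on the vanishing cycle. We write $r$ for the order of $c$.

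A \emph{modular form} of weight $a$ is a section of $\lambda^a$, possibly twisted by a torsion line bundle, on the stack of smooth level curves. Orders along boundary divisors are normalized so that $t_e$ has order $1$. We freely take rational powers of forms.

For $i=1,2,3$, take a general pencil of plane cubics, of curves of type $(2,3)$ on a quadric, or of plane quartics. Attach a fixed general curve of genus $g-i$ at a base point. These pencils sweep out $\Delta_i$ and have degrees
\[
\lambda=i,\qquad \delta_i=-1,\qquad \delta_0=n_i,\qquad\text{where }(n_1,n_2,n_3)=(12,20,27).
\]
We use them as in \cite{FP}.

\begin{lemma}\label{pencil}
Let $f\ne0$ have weight $a$ and order at least $\varphi(r)$ at every cusp. Let $B$ be a boundary divisor over $\Delta_i$ along which $\eta$ has order $d$ on the genus $i$ component. Then $\ord_Bf\ge n_i\overline\varphi-ia$. Here $\overline\varphi$ is the mean of $\varphi(r)$ over the points of order $d$ in $(\mathbb Q/\Z)^{2i}$, with $r$ the order of the first coordinate.
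\end{lemma}
\begin{proof}
Lift the pencil to $B$ by taking all points of order $d$ on the moving component. Every component of the lift contains a general point of $B$. So the class obtained from $a\lambda$ by subtracting the boundary vanishing of $f$ has nonnegative degree on the lift.
\end{proof}

\subsection{Jacobi forms}

Let $\J$ be the universal generalized Jacobian over the stack of irreducible curves with at most one node, and let $\J^n$ be its fibre power. We write its points as $(\xi_1,\dots,\xi_n)$ and put $\xi_0=0$. Using the Deligne pairing, set $\theta(\xi)=-\frac12\langle\xi,\xi\rangle$. This $\mathbb Q$-line bundle is trivial along torsion sections. A very general Jacobian has endomorphism ring $\Z$. By the Franchetta theorem, every rational divisor class on $\J^n$ therefore has the form
\begin{equation}\label{type}
a\lambda-b\delta_0+\sum_{0\le j<k\le n}m_{jk}\,\theta(\xi_j-\xi_k).
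\end{equation}
A \emph{Jacobi form} $\Phi$ is a section of such a class. Substituting $\xi_j=k_j\eta$ gives a modular form $f$ of weight $a$. Put $\varrho(x)=\frac12\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part.

\begin{lemma}\label{jacobi}\leavevmode
\begin{enumerate}[label=\alph*)]
\item At a cusp with monodromy $c$ we have $\ord f\ge b-\sum_{i<j} m_{ij}\,\varrho((k_i-k_j)c)$.
\item Let $n=2$, $m'=m_{01}+m_{02}$ and $m''=m_{12}$. Then the orders of $f$ over $\Delta_1,\Delta_2,\Delta_3$ are at least
\[
12b-a-m'-m'',\qquad 20b-2a-m'-2m'',\qquad 27b-3a-\tfrac32m'-3m''.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
a) Take a general disc through the cusp, with the node given by $xy=t=s^\ell$. Choose a section $o$ away from the node. Choose general sections $p_j$ with $\ord x(p_j)=\{k_jc\}$, away from the node if $k_jc=0$. For a suitable choice of the branch $x$, each $\zeta_j=k_j\eta-(p_j-o)$ lies in the identity component of the N\'eron model. So the disc maps to $\J^n\times_{\Mbar_g}\Mbar_{g,n+1}$.

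This stack is smooth, and every boundary divisor through the centre of the disc generically parametrizes irreducible curves. By Hartogs' theorem, $\Phi(\zeta_1+p_1-o,\dots,\zeta_n+p_n-o)$ is a regular section of \eqref{type} there, with $\theta$ computed on the pointed curve.

Over the disc, $\xi_i-\xi_j$ is torsion on the generic fibre, so it is represented by a vertical $\mathbb Q$-divisor $Z$. The dual graph is a circle of length $1$, and $Z$ has degrees $1$ and $-1$ at two points at distance $u=\{(k_i-k_j)c\}$. Hence $-Z^2=u(1-u)$, and $\theta(\xi_i-\xi_j)$ allows a pole of order $\varrho(u)$.

b) Extend $\J^2$ and $\theta$ over $\Delta_i$ using line bundles of multidegree zero. It suffices to bound the order of $\Phi$ along this divisor. Lift the pencil by putting $\xi_j=D-D_j$ on the moving component and a general constant on the other. Here $D_1,D_2$ are disjoint sums of $i$ base points. For $i=1,2,3$ the class $D$ is, respectively, another base point, the ruling of degree $2$, and a line minus another base point. These lifts sweep out the divisor. On them $\theta(\xi_1-\xi_2)$ has degree $i$, and $\theta(\xi_j)$ has degree $\frac12(i-D^2)=1,1,\frac32$. Conclude as in Lemma \ref{pencil}.
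\end{proof}

\subsection{The canonical class}

Let $\gamma$ be an automorphism of order $N>1$ of a stable curve $C$. Write its eigenvalues on $H^0(\omega_C^2)$ as $\varepsilon^{k_i}$ with $0\le k_i<N$, for any primitive $N$-th root of unity $\varepsilon$. Its \emph{age} is $A=\sum k_i/N$. By \cite[Proposition 3]{HM}, if $C$ is smooth of genus at least $2$ and $A<1$, then $N=2$ and the genus is at most $3$. The following variant of the analysis in \cite{HM} is what we need. Elliptic tails are allowed to be nodal.

\begin{lemma}\label{age}
Suppose $C$ has genus at least $4$ and $A<1-1/N$. Then $\gamma$ preserves an elliptic tail and acts nontrivially on it, and $\gamma^2$ is trivial on all components other than elliptic tails.
\end{lemma}
\begin{proof}
The space $H^0(\omega_C^2)$ is built from the permutation representation on the nodes and the spaces $W_X=H^0(\omega_X^2(D_X))$. Here $X$ is a normalized component and $D_X$ is its set of special points. A cycle of $k$ summands of dimension $n$ contributes at least $n(k-1)/2$ to $A$. So at most two nodes move, and if they do they contribute $\frac12$.

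Suppose $X$ is moved. If $W_X\neq0$, then $\dim W_X=1$ and no node moves, so $C=X\cup\gamma X$ has genus at most $3$. Thus $X$ is rational with three special points, and one of them lies over a fixed node. The other two do not form a loop, since $C$ does not have genus $2$. So $\gamma^2$ is trivial on $X$.

Suppose $\gamma$ acts on $X$ with order $n\ge3$. Then $X$ has genus at most $1$. Orbits in $D_X$ have size $1$, $2$ or $4$, and size $4$ requires moving nodes. If $X$ is rational, or if $\gamma$ is a translation, there is an orbit of size $n=4$. Then $W_X$ has the eigenvalue $-1$ and $A\ge1$. So $\gamma$ is a rotation, acting on $dz$ by $\chi$, and $W_X=\chi^2\oplus(\chi\otimes\mathbb C^{D_X}/\mathbb C)$. If $|D_X|\ge2$, this contributes at least $1$ for $n=3,6$, and at least $\frac34$ for $n=4$. In the last case no other component has order at least $3$, so $N=4$ and $A\ge1-1/N$. Hence $X$ is a tail.

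If there is no such $X$, then $N=2$ and $A=0$, so no node or component moves. An involution acts trivially on $W_X$ only for the types $(0,3)$, $(0,4)$, $(1,1)$, $(1,2)$, $(2,0)$, and in types $(0,4)$ and $(1,2)$ it fixes no special point. Exchanged special points form loops, so only tails remain.
\end{proof}

Put $\beta=\max(\frac1r,\frac14)$ at a cusp, $\beta=2$ over $\Delta_1$, and $\beta=1$ over $\Delta_2$ and $\Delta_3$. Call a modular form \emph{$m$-admissible} if it has order at least $m(1+\beta)$ along every boundary divisor.

\begin{proposition}\label{criterion}
If there is a nonzero $m$-admissible form of weight less than $13m$, then $\R_{g,\ell}$ is of general type.
\end{proposition}
\begin{proof}
The class $\lambda$ is big. So it suffices to show that an $m$-admissible section $f$ of $\lambda^{13m}$ defines a regular $m$-canonical form $\Omega$ on a resolution of $\overline\R_{g,\ell}$.

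Let $\{s=0\}$ be a prime divisor on the resolution, with valuation $v$. After a minimal base change $s=u^N$, the family of curves has stable reduction $C$, with an automorphism $\gamma$ of order $N$. The logarithmic cotangent bundle of the stack $\Mbar_g$ has fibre $H^0(\omega_C^2)$ and determinant $13\lambda-\delta$. A logarithmic $1$-form with eigenvalue $\varepsilon^{k_i}$ pulls back to $u^{k_i}$ times a logarithmic form. Therefore
\[
v(\Omega)\ge m\Big(A+\sum_e\beta_e\,v(t_e)-1\Big),
\]
where $e$ runs over the nodes of $C$. If $C$ is smooth, then either $N=1$ and $\Omega$ is clearly regular, or $A\ge1$.

Let $C$ be singular. The regular semistable model over the $u$-disc has $k=N\sum v(t_e)$ nodes. We claim that $\beta_e\ge1/k$ for all $e$. This is clear if $k\ge4$. If $k\le3$, the dual graph has at most $k$ spanning trees, so the component group of the N\'eron model has order at most $k$. Each $r_e$ divides the order of $\eta$ in that group, which proves the claim. Hence $\sum\beta_ev(t_e)\ge1/N$, and we are done unless $A<1-1/N$.

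In that case Lemma \ref{age} gives a tail on which $\gamma$ has order $n\in\{2,3,4,6\}$. Its node satisfies $v(t_e)\ge1/\operatorname{lcm}(n,2)$. For $n=2$ we are done because $\beta_e=2$, and for $n=4$ because moreover $A\ge\frac12$. For $n=3,6$ we have $A\ge\frac13$. The restriction of $\eta$ to the tail is invariant, so it has order $1$ or $3$. By Lemma \ref{pencil}, the order of $f$ along that boundary divisor is at least
\[
12\big(\tfrac14\cdot2+\tfrac34\cdot\tfrac43\big)m-13m=5m.
\]
So we may take $\beta_e=4$, and $\frac13+\frac46=1$.
\end{proof}

\section{Twisted Brill--Noether divisors}\label{s:BN}

Given $(\xi_1,\dots,\xi_{n-1})\in\J^{n-1}$, we consider line bundles $A$ of degree $d$ such that $A_k=A\otimes\xi_k$ is effective for $k=0,\dots,n-1$. Put $\xi_{-k}=-\xi_k$ and $L_k=\omega_C\otimes A_k^{-1}$. We have the Petri map
\begin{equation}\label{petri}
\bigoplus_{k=0}^{n-1}H^0(A_k)\otimes H^0(L_k)\longrightarrow H^0(\omega_C).
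\end{equation}
For $(g,n,d)=(6,3,4)$ we also have a multiplication map between spaces of expected dimension $7$,
\begin{equation}\label{quadric}
\Sym^2H^0(L_0)\oplus\bigoplus_{k=1,2}H^0(L_k)\otimes H^0(L_{-k})\longrightarrow H^0(L_0^2).
\end{equation}
Its degeneracy locus is a twisted analogue of the quadric divisor of \cite{FP}.

\subsection{Transversality}

\begin{proposition}\label{transversal}
Let $[C,\eta]\in\R_{g,\ell}$ be general, let $\ell\ge n$ and let $\xi_k=k\eta$.
\begin{enumerate}[label=\alph*)]
\item If $n(g-d)>g$, there is no such $A$.
\item If $n(g-d)=g$, then for every such $A$ we have $h^0(A_k)=1$ for $0\le k<n$, no other twist of $A$ by a power of $\eta$ is effective, and \eqref{petri} is an isomorphism.
\item If $(g,n,d)=(6,3,4)$ and $\ell\ge5$, then \eqref{quadric} is an isomorphism for every such $A$.
\end{enumerate}
\end{proposition}

The proof uses chains of elliptic curves, in the spirit of \cite{EH,JP,LOTZ}.

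\begin{proof}
Degenerate $C$ to a general chain $E_1\cup\dots\cup E_g$, with $\eta$ of order $\ell$ on each $E_j$. Here $E_j$ carries the points $P_{j-1}$ and $P_j$, and $P_0,P_g$ are smooth points, which we extend to sections. After base change, $A$ extends with any prescribed multidegree. The \emph{interior} of $E_j$ is $E_j\setminus\{P_{j-1},P_j\}$.

Call $E_j$ \emph{special} for $k$ if $A_k|_{E_j}\in\Z P_{j-1}+\Z P_j$. Since $P_j-P_{j-1}$ is not torsion, each component is special for at most one $k$ modulo $\ell$. An effective divisor in $|A_k|$ or $|L_k|$ has a limit point in the interior of each component which is not special for $k$. So an effective $A_k$ has at least $g-d$ special components. This proves a).

In case b), every component is special for exactly one $k\in\{0,\dots,n-1\}$, so no other twist is effective. No divisor in $|A_k|$ can pass through $P_0$, so $h^0(A_k)=1$. A differential on the chain which vanishes at an interior point of $E_j$ vanishes on $E_j$. Hence the $k$-th summand of \eqref{petri} specializes to the sum of the $H^0(\omega_{E_j})$ over the components special for $k$. This proves b).

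For c), let $t_k<t_k'$ index the components special for $k\in\{0,1,2\}$. Extend all $L_k$ with degree $1$ on each component. By the description of $A_k$ just given, $L_k$ restricts to $\OO(P_{t_k})$ on $E_{t_k}$ and to $\OO(P_{t_k'-1})$ on $E_{t_k'}$.

Let $x_k,y_k\in H^0(L_k)$ be nonzero sections vanishing along $P_6$ and $P_0$ respectively. Then $x_k$ has at least $7-t_k'$ limit zeros at or beyond $P_{t'_k}$, so by the restriction just computed it has one in the interior of $E_{t_k'}$. Thus $x_k$ has exactly one zero in the interior of each $E_j$ with $j\ne t_k$. Likewise $y_k$ has one for each $j\ne t_k'$. For $k=1,2$, a generator $u_k$ of $H^0(L_{-k})$ has one zero in the interior of every component.

Rescale each of the seven products so that it has a nonzero limit in $H^0(L_0^2)$ on the chain. The limit is nonzero at a node $P_j$ exactly when $2j$ of the zeros lie to the left of $P_j$. Including the end points, it is nonzero at $P_j$ exactly for $j$ in the following interval, where $k=1,2$:
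\[
\begin{array}{ccccc}
x_0^2&x_0y_0&y_0^2&x_ku_k&y_ku_k\\{}
[0,t_0-1]&[t_0,t_0'-1]&[t_0',6]&[0,t_k-1]&[t_k',6].
\end{array}
\]
The right end points less than $6$ are distinct, and so are the positive left end points. So an interval with $e$ elements contains at most $e$ of these intervals. By Hall's theorem, a general $7\times7$ matrix with these row supports is invertible.

It remains to see that our matrix of values is general, up to scaling of rows and columns. At most two rows are nonzero at both $P_{j-1}$ and $P_j$, namely one for each index $k$ for which $E_j$ is not special. If there are two, let $\phi_j$ be their quotient on $E_j$. Scaling from left to right shows that the matrix is determined by the numbers $\phi_j(P_j)/\phi_j(P_{j-1})$. Each depends only on $(E_j,P_{j-1},P_j,\eta)$, so it suffices to show that each is nonconstant.

Take the point representing $L_0|_{E_j}$ as origin. One marked point $P$ is a multiple of $\eta$, and we vary the other, $P'$. A product which is nonzero at both has zeros $\pm w$. Here $w=0$ for $x_0^2$ and $y_0^2$, $w=k\eta$ for $x_ku_k$ and $y_ku_k$, and $w=P'-P$ for $x_0y_0$. If $x_0y_0$ is not involved, then $\phi_j$ does not depend on $P'$, and it is nonconstant because $\ell\ge5$. If $x_0y_0$ is the numerator, then $\phi_j(P')/\phi_j(P)$ vanishes at a solution $P'\notin\langle\eta\rangle$ of $2P'=P$. In both cases the ratio is nonconstant.
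\end{proof}

\subsection{Calculation of the classes}

\begin{proposition}\label{BNforms}
There are Jacobi forms with the following classes. They do not vanish identically at $\xi_k=k\eta$ in the stated range. Dots stand for $\theta$-terms.
\[
\begin{array}{cclc}
\toprule
\text{form}&(g,n,d)&\text{class}&\text{range}\\
\midrule
\mathfrak W&(7,4,5)&120\lambda-19\delta_0+15\sum_{j<k}\theta(\xi_j-\xi_k)&\ell\ge4\\
\mathfrak P_6&(6,6,5)&132\lambda-21\delta_0+8\sum_{j<k}\theta(\xi_j-\xi_k)&\ell\ge6\\
\mathfrak P_3&(6,3,4)&128\lambda-19\delta_0+\cdots&\ell\ge3\\
\mathfrak Q&(6,3,4)&392\lambda-61\delta_0+\cdots&\ell\ge5\\
\bottomrule
\end{array}
\]
\end{proposition}
\begin{proof}
Allow $A$ to be torsion-free. The conditions $h^0(A_k)\ge1$ then define a space $\mathcal G$, proper over $\J^{n-1}$. Its locally free part is the $n$-th fibre power of the universal $W_d$. The loci where $A$ is not locally free, or where some $h^0(A_k)\ge2$, have codimension at least $2$ in $\mathcal G$. By Porteous' formula, $[\mathcal G]=\prod_kc_{g-d}(-\RG A_k)$.

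Up to positive factors, the four divisors are the pushforwards of $\mathcal G$, of the degeneracy loci of \eqref{petri}, and of that of \eqref{quadric}. In \eqref{quadric} we replace $H^0(L_{-k})$ by the line $\det\RG L_{-k}$. This line maps canonically to $H^0(L_{-k})$, isomorphically where $h^0(L_{-k})=1$. The nonvanishing follows from Proposition \ref{transversal}.

Over a fixed curve, $c_j(-\RG A_k)$ is $1/j!$ times the $j$-th power of a translate of the theta divisor. A product of $g+1$ translates pushes forward to $(g-1)!\sum_{i<j}\theta(\xi_i-\xi_j)$. Indeed, the class is symmetric and translation invariant, and it is $g!$ times the polarization in each variable. So the coefficient of each $\theta(\xi_j-\xi_k)$ is $6!\cdot4/16=180$ in the first row. In the second row the degeneracy class is $\lambda-\sum_kc_1(\RG A_k)$, and the coefficient is $5!\cdot8=960$.

To find the coefficients of $\lambda$ and $\delta_0$, restrict all Chern classes to $\xi_k=0$. Put $c_j=c_j(-\RG A)$, $\mathfrak h=-c_1(H^0(A))$ and $\mathfrak b=c_1\RG(A\otimes\omega)-c_1\RG A$. For $d=4$ we have $[\mathcal G]\,\mathfrak h=c_2^2c_3$, and $\mathcal G$ has degree $90$. Duality and Grothendieck--Riemann--Roch give
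\[
c_1H^0(L_k)=\mathfrak h-c_1,\qquad c_1\RG L_{-k}=-c_1,\qquad c_1H^0(L_0^2)=9\lambda-\delta_0-4c_1-\mathfrak b .
\]
Writing $\pi$ for the projection of the compactified Jacobian, the four classes are
\begin{equation}\label{four}
\begin{gathered}
\pi_*c_2^4,\qquad 720\lambda+6\pi_*c_1^7,\qquad 90\lambda+3\pi_*(c_2^3c_1+c_2^2c_3),\\
90(9\lambda-\delta_0)+\pi_*(5c_2^3c_1-5c_2^2c_3-c_2^3\mathfrak b).
\end{gathered}
\end{equation}
They extend over the cuspidal curves, which have codimension $2$, as combinations of $\lambda$ and $\delta_0$.

We use two test families. Fix a smooth pointed curve $(Y,p)$ of genus $h=g-1$. For $x\in Y$, pinch the subscheme $Z=p+x$, respectively $Z=2x$, to a point. We have $\lambda=-\deg H^0(\OO_Z)$ and $12\lambda-\delta_0=(K_Y+Z)^2$. Hence $(\lambda,\delta_0)$ is $(1,12-2h)$, respectively $(2-2h,24-24h)$.

Let $\mathcal L$ be the Poincar\'e bundle of degree $d$ on $Y$, trivialized at $p$. On $Y\times\Pic^d(Y)$ write $c_1(\mathcal L)=d\mathsf x+\gamma$, where $\mathsf x$ is the point class and $\gamma^2=-2\mathsf x\Theta$. The rank $2$ bundle $\mathcal L|_Z$ has Chern roots $0$ and $(d-1)\mathsf x+\gamma$, respectively $d\mathsf x+\gamma$ and $(d+2h-2)\mathsf x+\gamma$. Its bundle of one-dimensional quotients, with tautological class $z$, maps birationally onto the compactified Jacobian. There $c(-\RG A)=e^\Theta(1+z)$, and $\mathfrak b$ equals $d\mathsf x+\gamma$, respectively $2(d\mathsf x+\gamma)$. The only nonzero monomials of top degree in $\Theta$ and $z$ are
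\[
(\Theta^hz^2,\ \Theta^{h-1}z^3)=h!\,(d-1,\,-2),\qquad\text{respectively}\qquad h!\,(2d+2h-2,\,-6).
\]
This gives the following degrees.
\[
\begin{array}{c|c|c|ccc}
&g=7,\ d=5&g=6,\ d=5&\multicolumn{3}{c}{g=6,\ d=4}\\
&c_2^4&c_1^7&c_2^3c_1&c_2^2c_3&c_2^3\mathfrak b\\\hline
Z=p+x&1440&1680&210&120&0\\
Z=2x&12960&20160&2520&920&-720
\end{array}
\]
So the classes \eqref{four} are $1440\lambda-228\delta_0$, $15840\lambda-2520\delta_0$, $1536\lambda-228\delta_0$ and $1568\lambda-244\delta_0$. Divide by $12$, $120$, $12$ and $4$.
\end{proof}

The form $\mathfrak Q$ proves Theorem \ref{classes} a).

\section{The Koszul divisor in genus 6}\label{s:six}

Let $g=6$, $N=\omega_C\otimes\xi_1$ and $L=\omega_C\otimes\xi_1\otimes\xi_2^{-1}$. Outside codimension $2$ in $\J^2$, the bundle $L$ is generated by the $5$-dimensional space $V=H^0(L)$. Let $M$ be the kernel of $V\otimes\OO\to L$. Then $\chi(\wedge^2M\otimes N)=0$, and the determinant of cohomology gives a Jacobi form $\mathfrak D$. It vanishes where $H^0(\wedge^2M\otimes N)\ne0$, which is the Koszul condition of \cite{CEFS}. In $K$-theory $\wedge^2M=\wedge^2V-V\otimes L+L^2$, and Grothendieck--Riemann--Roch gives
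\begin{equation}\label{D}
[\mathfrak D]=13\lambda-2\delta_0+3\theta(\xi_1)+3\theta(\xi_2)+\theta(\xi_1-\xi_2).
\end{equation}
Let $\mathfrak D_{k,k'}$ be the modular form given by $L=\omega_C\otimes\eta^k$ and $N=\omega_C\otimes\eta^{k'}$. Nonvanishing was checked by computer for small levels in \cite{CEFS}. We need it for infinitely many.

\begin{proposition}\label{koszul}
The form $\mathfrak D_{1,2}$ is nonzero if $\ell\ge4$ and $3\nmid\ell$. The forms $\mathfrak D_{1,3}$ and $\mathfrak D_{3,1}$ are nonzero if $\ell\in\{6,9\}$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to an elliptic curve.} Glue five pairs of points $p_i,q_i$ on an elliptic curve $Y$, and smooth each node as $xy=s^\ell$. In the regular model, $p_i$ and $q_i$ are joined by a chain of $\ell-1$ rational curves. Take $\eta$ with monodromy $1/\ell$ at each node. Extend $L$ and $N$ with degree $5$ on $Y$, and with degree $1$ on the $k$-th, respectively $k'$-th, curve of each chain. Then $V=H^0(Y,L)$, and $L$ is globally generated.

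Label the points so that the curve carrying $L$ is nearer to $p_i$ than the one carrying $N$. On the former, $M=(H_i\otimes\OO)\oplus\OO(-1)$ with $H_i=H^0(Y,L(-p_i-q_i))$. On the latter, $\wedge^2M\otimes N=\OO(1)^6$, which imposes no condition. So the sections of $\wedge^2M\otimes N$ on the special fibre are the sections on $Y$ with value in $\wedge^2H_i$ at each $p_i$. This space is
\[
H^0(Y,\wedge^2M'\otimes N),\qquad\text{where }M'=\ker\Big(M|_Y\to\bigoplus_iM_{p_i}/H_i\Big).
\]
The bundle $M'$ has rank $4$ and determinant $L^{-1}(-\sum p_i)$.

\emph{Step 2: $M'$ is semistable for some $L$ and some points.} Let $p_i=p+i\epsilon$ and $q_i=q+i\epsilon$, with $\epsilon$ of order $5$ and $p,q$ general. The maximal destabilizing subbundle $G\subset M'$ would be invariant under translation by $\epsilon$, so its degree would be divisible by $5$. The bundle $M|_Y$ is stable of slope $-\frac54$. This forces $G$ to have rank $3$ and degree $-5$, to be saturated in $M$, and to satisfy $G_p=H^0(L(-p-q))$.

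Now $M$ descends to a stable bundle of degree $-1$ on $Y/\langle\epsilon\rangle$. This has, up to scalars, exactly one nonzero map to each line bundle of degree $0$. So the invariant subbundles $G\subset M$ of this type form an irreducible one-parameter family. It contains the kernel of the map $M\to\OO$ given by an eigenvector $e\in V^\vee$. The point $e\in\PP^4$ is not on $Y$, and projection from it is birational because $5$ is prime. So the line through $e$ and $p$ is neither a secant nor a tangent. Hence the family of hyperplanes $G_p$ differs from the family $H^0(L(-p-q))$, $q\in Y$. For general $q$, no such $G$ exists.

\emph{Step 3: counting.} Fix these points, and let $Z\subset\Pic^5(Y)^2$ be the locus of pairs $(L,N)$ with $H^0(\wedge^2M'\otimes N)\neq0$. For general $L$ the bundle $\wedge^2M'$ is semistable, so $Z$ is a divisor. Write $[\Lambda]$ for the numerical class of a fibre of the linear form $\Lambda$ in $L$ and $N$. The computation of \eqref{D} gives $Z\equiv[L]+3[N]+3[L-N]$.

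By Atiyah's classification, $M'$ has two stable factors of rank $2$, and their tensor product is the sum of the four square roots of $\det M'$. Hence $Z$ contains the curve $Z_0=\{N^2=L(\sum p_i)\}$. The remainder $Z'\equiv2[L]+[N]+[L-N]$ has square $10$.

Changing $\eta$ by torsion points of the identity component moves $(L,N)$ through the $\ell^2$ translates by $(k\tau,k'\tau)$, $\tau\in Y[\ell]$. They lie on an elliptic curve $\Gamma$, with
\[
Z'\cdot\Gamma=2k^2+k'^2+(k-k')^2=7,\ 15,\ 23\qquad\text{for }(k,k')=(1,2),\ (1,3),\ (3,1).
\]
Since $(Z'-\Gamma)^2<0$, the curve $\Gamma$ is not contained in $Z'$. At most one of the translates lies on $Z_0$, because $2k'-k$ is prime to $\ell$. In every case $Z'\cdot\Gamma+1<\ell^2$. So some translate is not in $Z$, and we conclude by semicontinuity.
\end{proof}

\section{Spinor bundles in genus 7}\label{s:seven}

\subsection{Nets of quadrics}

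Let $g=7$ and $(C,\xi)\in\J$. Put $L=\omega_C\otimes\xi$, $V=H^0(L)$ and $I=\ker(\Sym^2V\to H^0(L^2))$. A prime denotes the same objects for $-\xi$. Call $(C,\xi)$ \emph{good} if, for both $\xi$ and $-\xi$, the following hold: $L$ is base point free, $\dim V=6$, $\dim I=3$, and the vertex of some quadric in $I$ misses $C$. This is an open condition. For $\xi$ of order $2$, these nets were studied in \cite{FV}.

Let $S$ be a K3 surface with $\Pic(S)=\Z C\oplus\Z N$, where $C^2=12$, $N^2=-4$ and $C\cdot N=0$. All intersection numbers are divisible by $4$. By \cite{SD}, the class $C$ is very ample, and $H=C+N$ and $H'=C-N$ embed $S$ as an intersection of three quadrics. The classes $\pm N$ and $C\pm2N$ have square $-4$, so they have no cohomology. Hence $(C,N|_C)$ is good for every smooth or one-nodal $C\in|C|$, and $I$ is the net of $S$. In particular the pair determines $S$. Since $18+7=\dim\J$, a very general point of $\J$ arises in this way.

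\begin{lemma}\label{good}
The complement of the good locus has codimension at least $2$ in $\J$. If $C$ is smooth without a $\mathfrak g^1_4$, then every $\xi\notin C_2-C_2$ is good.
\end{lemma}
\begin{proof}
For such $\xi$ the bundle $L$ is very ample, of degree $12=2g+1-\operatorname{Cliff}(C)$. By \cite[Theorem 1]{GL} it is normally generated, so $\dim I=3$.

Suppose every vertex meets $C$, and let $I_p\subset I$ be the space of quadrics singular at $p$. Then either $\dim I_p\ge2$ for all $p\in C$, or $I_p=I$ for some $p$. In the first case $I=I_p+I_{p'}$ for general $p,p'$. Then all quadrics of $I$ contain the secant variety, which is absurd. In the second case the projection from $p$ is a curve of degree $11$ in $\PP^4$ on three independent quadrics, hence on a cubic scroll or cone. So $L(-p)$ contains the sum of a pencil and a net. These have degrees at least $5$ and $7$, a contradiction.

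It remains to find good points over $\Delta_0$ and over the tetragonal divisor. The nodal curves on $S$ give the former. For the latter, add to the lattice a class $E$ with $E^2=E\cdot N=0$ and $E\cdot C=4$, and argue as before.
\end{proof}

Let $\mathfrak B$ be the form cutting out the tetragonal divisor. Its class is $15\lambda-2\delta_0$ by \cite{HM}. It is the only effective divisor with this class. Indeed, a general tetragonal curve is residual to a line in an intersection of two cubic surfaces. A pencil of such curves on a cubic surface has $(\lambda,\delta_0)=(7,53)$, and $15\cdot7<2\cdot53$.

In formulas for classes we normalize $\xi$ by $\langle\xi,\omega\rangle=0$. Then
\[
c_1(V)=\lambda-\theta(\xi),\qquad c_1(I)=c_1(I')=-(6\lambda-\delta_0+3\theta(\xi)).
\]

\subsection{Two bilinear forms}

For a divisor $D=x+y$ on $C$, let $\ev_D$ be the functional on $I$ or $I'$ which evaluates a quadric on the pair $(x,y)$.

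\begin{proposition}\label{forms}
On the good locus there is a bilinear form $\alpha$ on $I\times I'$, with values in $\lambda-2\theta(\xi)$, such that $\det\alpha=\mathfrak B$. Where $\alpha$ has rank at least $2$, there are local bilinear forms $\mu_\zeta$, regular in $(\xi,\zeta)\in\J^2$ and well defined modulo $\alpha$. They take values in $\theta(\zeta)+\theta(\xi+\zeta)-\theta(\xi)$. Moreover:
\begin{enumerate}[label=\alph*)]
\item For $\zeta=D_1-D_2$, the form $\mu_\zeta$ is a nonzero multiple of $\ev_{D_2}\otimes\ev_{D_1}$.
\item Replacing $(\xi,\zeta)$ by $(-\xi,-\zeta)$ transposes $\alpha$ and $\mu_\zeta$, for suitable global identifications of their value bundles.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the bundles.} Let $U=\mathbb C^4$, and let $I^\circ$ be the open set of quadrics in $I$ whose vertex misses $C$. For a general pair it is $I\setminus0$, because $S$ is smooth. So its complement has codimension at least $2$ in the total space of $I$. Let $Y$ be the variety of maps $y\colon\wedge^2U\to V$ which carry the Pl\"ucker quadric to some $q\in I^\circ$. Such a $y$ maps $C$ to the Grassmannian of $U$, and gives
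\begin{equation}\label{spinor}
0\to F^*\otimes L^{-1}\to U\otimes\OO_C\to F\to0,\qquad \det F=\det F^*=L.
\end{equation}
Here $*$ denotes pullback by a fixed reflection in $O(\wedge^2U)$. By the first fundamental theorem of invariant theory, every $SL(U)$-invariant function on $Y$ has the form $f_0(q)+f_1(q)\det y$. The $f_i$ are regular on $I^\circ$, hence on $I$.

\emph{Step 2: the sections.} Put $\mathcal N=(\det\RG F)^{-1}$. Since $\chi(F)=0$, the bundle $F\otimes\zeta$ gives a determinantal section $\vartheta_\zeta$ of $\mathcal N+\theta(\zeta)+\theta(\xi+\zeta)-\theta(\xi)$.

The map $U\to H^0(F)$ is injective because $q\ne0$. So the complex $\RG F(D)/U$ also has a determinant $u_D$. If $h^0(F)>4$, then $u_D=0$. If $h^0(F)=4$, Serre duality gives $u_D=\ev_D(q')$, where $q'\in I'$ is the Pl\"ucker quadric of $F^\vee\otimes\omega_C$. Since the $\ev_D$ span $I'^\vee$, this defines a regular section $q'$ of $I'\otimes\mathcal N$ on $Y$.

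The complex $\RG F(D_1-D_2)$ has the subcomplex $[U\to F|_{D_2}]$, with quotient $\RG F(D_1)/U$. Therefore
\begin{equation}\label{factor}
\vartheta_{D_1-D_2}=\pm\ev_{D_2}(q)\ev_{D_1}(q').
\end{equation}

\emph{Step 3: a bracket.} The sequence \eqref{spinor} identifies $\mathcal N+\mathcal N^*$ with the class $\langle L,\omega\rangle-4\lambda=8\lambda-\delta_0$ from the base. This identification commutes with $*$. Indeed, on a general fibre the discrepancy is an invariant homogeneous unit, hence constant, and it is $1$ at the fixed points of the reflection. By Step 1, for invariant sections $s,t$ of twists of $\mathcal N$ we may write
\[
st^*-s^*t=[s,t]\det y,
\]
with $[s,t]$ a polynomial in $q$. Scaling $L$ acts with weights $12$, $6$, $2$ and $-2$ on $\mathcal N+\mathcal N^*$, $\det V$, $I$ and $I'$. So $\alpha(q)=[q',q']\in\wedge^2I'$ is linear in $q$, and $[\vartheta_\zeta,q']$ is quadratic. Viewed as a form on $I\times I'$, the map $\alpha$ takes values in
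\[
8\lambda-\delta_0-c_1(V)+c_1(I')=\lambda-2\theta(\xi),
\]
and $\alpha(q,q')=0$ on $Y$. Its determinant has class $15\lambda-2\delta_0$.

\emph{Step 4: nondegeneracy.} Take $C\subset S$ as above. All degrees against $C$ are multiples of $12$, so $H$ and $H'$ are indecomposable. Hence all quadrics of both nets have rank at least $5$. In this situation, by \cite[Example 0.9]{Muk}, the double cover $\widehat S$ of $\PP(I)$ branched along the discriminant is the moduli space of $H$-stable bundles with $(\operatorname{rk},c_1,c_2)=(2,H,4)$. These bundles $\mathcal F$ are the restrictions of the spinor bundles of the quadrics. They have $h^0=4$ and $h^1=0$, and $\mathcal F|_C=F$.

Every class congruent to $H$ modulo $2$ has square congruent to $8$ modulo $32$. So no such square lies in $[-8,0)$, and stability does not depend on the polarization. Hence $\mathcal F\mapsto\mathcal F(-N)=\mathcal F^\vee(C)$ identifies $\widehat S$ with the double cover of $\PP(I')$. In particular $H^1(\mathcal F(-C))=0$, so $h^0(F)=4$ and $q'$ is the second covering map.

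Let $h,h'$ be the two classes of degree $2$ on $\widehat S$. The tensor $q'\otimes q'^*$ has degree $4$ in $q$ and no zeros. So $h'+h'^*=4h$, and $h'\neq h$. If $\alpha=0$, then $q'$ factors through $q$. If $\alpha$ has rank $2$, then $|h|$ and $|h'|$ share a pencil. Both would give $h=h'$. Rank $1$ is excluded by $\alpha(q,q')=0$. So $\det\alpha\ne0$, and therefore $\det\alpha=\mathfrak B$ up to a constant.

\emph{Step 5: the form $\mu_\zeta$.} Where $\alpha$ has rank at least $2$, the three components of $\alpha(q)$ form a regular sequence. We have $\alpha(q)\wedge[\vartheta_\zeta,q']=0$. By the Koszul complex, $[\vartheta_\zeta,q']$ is locally the contraction of $\alpha(q)$ with a linear $\mu_\zeta(q)\in I'^\vee$, unique modulo $\alpha$. Since $q'$ and $q'^*$ are generically independent, this says $\vartheta_\zeta=\mu_\zeta(q,q')$. Now a) follows from \eqref{factor}.

For b), note that $\alpha$ is the only bilinear form vanishing on $\widehat S$, up to scalars. By Serre duality, $\vartheta_\zeta(F)$ and $\vartheta_{-\zeta}(F^\vee\otimes\omega_C)$ have the same divisor on $\widehat S\times\Pic^0(C)$. So b) holds up to factors whose zeros and poles are pulled back from $\J$. There are no such zeros or poles. Indeed $\alpha$ has rank at least $2$ along every divisor, as $\mathfrak B$ is reduced, and by a) the form $\mu_\zeta$ is nonzero modulo $\alpha$ there for some $\zeta$.
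\end{proof}

\subsection{A form of weight 13}

\begin{proposition}\label{Psi}
There is a nonzero modular form $\Psi$ of weight $13$ on $\R_{7,4}$ whose orders at the cusps with $r=1,2,4$ are at least $2$, $\frac32$, $\frac{11}8$.
\end{proposition}
\begin{proof}
The twisted endomorphism $T_\zeta=\adj(\alpha)\mu_\zeta$ is well defined up to adding a scalar. Hence
\[
\mathfrak H(\xi;\zeta_1,\zeta_2)=\tr(T_{\zeta_1}T_{\zeta_2})-\tfrac13\tr T_{\zeta_1}\tr T_{\zeta_2}
\]
is well defined outside codimension $2$ in $\J^3$. It extends to a Jacobi form of class
\begin{equation}\label{H}
28\lambda-4\delta_0+2\theta(\xi)+\sum_{j=1,2}\big(\theta(\zeta_j)+\theta(\xi+\zeta_j)\big).
\end{equation}
Let $\xi=\sigma$ have order $2$. Using the identifications of Proposition \ref{forms} b), put
\[
\mathfrak H^-(\zeta)=\mathfrak H(\sigma;\zeta,\zeta)-2\,\mathfrak H(\sigma;\zeta,-\zeta)+\mathfrak H(\sigma;-\zeta,-\zeta).
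\]

We first show that $\mathfrak B$ divides $\mathfrak H^-$. Over the smooth part of the tetragonal divisor, $\adj(\alpha)$ has rank $1$ and $\mathfrak t(\xi,\zeta)=\tr T_\zeta$ is well defined. By Lemma \ref{good}, applied to the tetragonal K3 sections, $\mathfrak t$ is defined on a dense open set, and there
\[
\mathfrak H(\xi;\zeta_1,\zeta_2)=\tfrac23\,\mathfrak t(\xi,\zeta_1)\,\mathfrak t(\xi,\zeta_2).
\]
Its square is regular, so by normality $\mathfrak t$ extends to all $(\xi,\zeta)$. By b) we have $\mathfrak t(-\xi,-\zeta)=\mathfrak t(\xi,\zeta)$. Hence $\mathfrak H^-$ vanishes on tetragonal curves.

Next let $C$ be general. Then $\sigma\notin C_2-C_2$, so $(C,\sigma)$ is good, and $I=I'$. The form $\alpha$ is proportional to its transpose and has rank $3$, so it is symmetric. Also $\mu_{-\zeta}$ is the transpose of $\mu_\zeta$. Thus $\mathfrak H^-(\zeta)$ is a nonzero multiple of the square norm, with respect to $\alpha$, of the skew part of $\mu_\zeta$. For $\zeta=D_1-D_2$ this is the Gram determinant of $\ev_{D_1}$ and $\ev_{D_2}$. The $\ev_D$ form an irreducible family spanning a projective plane, so the lines joining two of them are not all tangent to a conic. Hence $\mathfrak H^-\neq0$.

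Write $\zeta=\eta_0+z$ with $2\eta_0=\sigma$. Then $\mathfrak H^-$ is a quadratic expression in second order theta functions of $z$. By Riemann's addition formula, it is a combination of the functions $\vartheta[\kappa](0)\,\vartheta[\kappa](2z)$, with $\kappa$ even. Their restrictions to the $2$-torsion points are $\vartheta[\kappa](0)^2$ times distinct characters. So $\mathfrak H^-(\eta)\ne0$ for some $\eta$ with $2\eta=\sigma$. This is a quadratic version of the theta group argument in \cite[\S4.1]{Bru}.

Put $\Psi=\mathfrak H^-(\eta)/\mathfrak B$ with $\sigma=2\eta$. The class \eqref{H} has the shape \eqref{type} in the variables $-\xi,\zeta_1,\zeta_2$. By Lemma \ref{jacobi}, the order of $\Psi$ at a cusp is at least $2-2\varrho(2c)-4\varrho(c)$.
\end{proof}

This proves Theorem \ref{classes} b).

\section{Application to the birational geometry of modular varieties}\label{s:app}

In each case we give a $1$-admissible form $f$ of weight $13$ and an auxiliary form $f'$ of weight less than $13m'$. The form $f'$ will have order at least $m'(1+\beta)$ along those boundary divisors where our inequality for $f$ is not strict. Then $f^nf'$ satisfies Proposition \ref{criterion} for $n\gg0$.

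\begin{proof}[Proof of Theorem \ref{main} a)]
If $d$ divides $\ell$, then $\R_{6,\ell}$ is a finite cover of $\R_{6,d}$. So we may assume that $\ell$ is $6$, $8$, $9$ or a prime $p\ge5$.

Let $f$ be the geometric mean of the forms in the table below and of their conjugates under $(\Z/\ell\Z)^\times$. They are nonzero by Proposition \ref{koszul}, where $\mathfrak D_{2,4}$ is pulled back from level $4$. The mean of $\varrho$ over the points of order $r$ is $(r+1)/(12r)$ for prime $r$. For $r=4,6,8,9$ it is $\frac3{32},\frac5{72},\frac{11}{128},\frac7{81}$. Lemma \ref{jacobi} and \eqref{D} give the following bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccc}
\toprule
\ell&\text{forms}&r&\text{lower bound for }\ord f&1+\beta\\
\midrule
p&\mathfrak D_{1,2}&p&\frac{13}{10}&\frac54\\
6&\mathfrak D_{1,3},\ \mathfrak D_{3,1}&2,\ 3,\ 6&\frac32,\ \frac{13}9,\ \frac{23}{18}&\frac32,\ \frac43,\ \frac54\\
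8&\mathfrak D_{1,2},\ \mathfrak D_{2,4}&2,\ 4,\ 8&\frac74,\ \frac{11}8,\ \frac{21}{16}&\frac32,\ \frac54,\ \frac54\\
9&\mathfrak D_{1,3},\ \mathfrak D_{3,1}&3,\ 9&\frac{13}9,\ \frac{109}{81}&\frac43,\ \frac54\\
\bottomrule
\end{array}
\]
At $r=1$ the order is at least $2$. Over $\Delta_1,\Delta_2,\Delta_3$ the orders are at least $4,6,3$, while $3,2,2$ are required. So $f$ is $1$-admissible. The inequalities are strict except at $r=1$ and, for $\ell=6$, at $r=2$.

For $\ell\ne6$ take $f'=\mathfrak Q(\eta,2\eta)$ and $m'=\frac{61}2$. Its weight is $392<13m'$.

For $\ell=6$ take $f'=\mathfrak P_6(\eta,\dots,5\eta)^5\,\mathfrak P_3(2\eta,4\eta)^4$ and $m'=\frac{181}2$. Its weight is $1172<13m'$, and its order at $r=1$ is at least $181=2m'$. Nine of the differences of $0,\dots,5$ are odd. So its order at $r=2$ is at least $181-5\cdot8\cdot\frac98=136>\frac32m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
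Take $f=\Psi$. In Lemma \ref{pencil} the mean is smallest for $d=4$. In that case a proportion $2^{2i-1}/(2^{2i}-1)$ of the points has $r=4$, and the rest are divided equally between $r=1$ and $r=2$. So $\overline\varphi\ge\frac32,\frac{31}{20},\frac{131}{84}$ for $i=1,2,3$, and the orders over $\Delta_1,\Delta_2,\Delta_3$ are at least $5,5,\frac{87}{28}$. Thus $\Psi$ is $1$-admissible, with strict inequalities except at $r=1,2$.

By \cite[Theorem 0.5]{CEFS}, the locus $\{\sigma\in C_3-C_3\}$ is a divisor in $\R_{7,2}$, with class proportional to $20\lambda-3(\delta_0'+\delta_0'')-\cdots$. Its pullback under $\sigma=2\eta$ gives a form $\mathfrak U$ of weight $20$, with order at least $3$ at $r=1,2$. Take $f'=\mathfrak W(\eta,2\eta,3\eta)\,\mathfrak U^4$ and $m'=\frac{31}2$. Its weight is $200<13m'$. Its order is at least $31=2m'$ at $r=1$, and at least $31-15\cdot\frac48=\frac{47}2>\frac32m'$ at $r=2$.
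\end{proof}

\begin{remark}
Our proofs do not depend on the divisor classes of \cite{Bru}. One of them seems to need correction. The class $196\lambda-28(\delta_0'+2\delta_0'')-\frac{308}3\delta_0^{(1)}$, in \S6.2 of the arXiv version, pushes forward to a class of slope about $6.1$ on $\Mbar_8$. Effective divisors there have slope at least $\frac{22}3$.
\end{remark}

\end{document}
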